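\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\O{{\mathcal O}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\Q{{\mathcal Q}}
\def\Y{{\mathcal Y}}
\def\m{{\mathfrak m}}
\def\sHom{\mathop{\mathcal{H}om}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\codim}{codim}

\title{Smoothing degeneracy loci in every dimension}
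\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a vector bundle of rank $r-1$ and $\F$ a coherent sheaf of rank $r$ on a smooth variety. On threefolds and fourfolds, Nollet and Rao extended Chang's filtered Bertini theorem to certain reflexive sheaves $\F$ and to certain systems of maps $\E\to\F$ with base points. We bound the dimension of the singular locus of the general degeneracy locus in every dimension, and show that the bound is attained whenever the system of maps is ample. This yields necessary and sufficient conditions for smoothness. As an application, all integral surfaces in the even linkage class of the syzygy bundle of five general forms on $\P^4$ are smoothable if and only if four of the forms have the same degree.
\end{abstract}

\maketitle

\section{Introduction}

A standard source of smooth subvarieties of codimension two in a smooth variety $X$ is the degeneracy locus $Y$ of a general map $\phi:\E\to\F$ between bundles of ranks $r-1$ and $r$. If $\sHom(\E,\F)$ is globally generated, then $\sing Y$ has codimension at least $6$ in $X$ \cite{K}. The maps that occur in linkage theory preserve filtrations $\E_i\subset\E$ and $\F_i\subset\F$. When the sheaf of such maps is globally generated, Chang's theorem \cite{C} bounds the codimension below by $\min\{6,2\alpha_i+1\}$, where $\alpha_i=\rk\F_i-\rk\E_i\ge1$.

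Nollet and Rao \cite{NR} allow $\F$ to be singular. They call a torsion free sheaf \emph{CD2} if its singular scheme $Z$, defined by the first nonzero Fitting ideal, has embedding dimension at most $\dim X-2$ at every point. This condition is necessary for the existence of a smooth $Y$. For $\dim X=3,4$ and $\alpha_i\ge2$, they prove that the general $Y$ is smooth if $\F$ is reflexive and CD2 and the curve components of $Z$ are integral \cite[Theorem 1.2]{NR}. On $\P^3$ and $\P^4$, with $\E$ a sum of line bundles, they also allow a base scheme $C$ of dimension at most one, disjoint from $Z$ and with integral curve components \cite[Theorems 1.3 and 3.6]{NR}.

We remove these restrictions on $X$, $Z$ and $C$ and find the exact dimension of the singular locus. The following setting contains both of their theorems.

\begin{hypothesis}\label{setup}
Let $X$ be a smooth variety of dimension $d\ge2$, let $\E$ be a vector bundle of rank $r-1\ge1$, and let $\F$ be a CD2 sheaf of rank $r$ with singular scheme $Z$. Let
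\[
0=\E_0\subsetneq\dots\subsetneq\E_n=\E,\qquad 0=\F_0\subsetneq\dots\subsetneq\F_n=\F
\]
be locally split filtrations with $\alpha_i=\rk\F_i-\rk\E_i\ge1$ for $i>0$. Let $\F\to\Q$ be a surjection onto a line bundle on a closed subscheme $C\ne X$, possibly empty, whose restriction to each $\F_i$ is zero or surjective. Set
\[
\B=\{\phi\in\sHom(\E,\F):\phi(\E_i)\subset\Ker(\F_i\to\Q)\text{ for all }i\}.
\]
Let $D\subset Z\cap C$ be the set of points which the section $C\to\P(\F)$ defined by $\Q$ sends to singular points of $\P(\F)$.
\end{hypothesis}

The ground field is algebraically closed. Throughout, we assume that $\B$ is generated by a finite dimensional space $V\subset H^0(\B)$. In positive characteristic we also require $V\to\B_p/\m_p^2\B_p$ to be onto for all $p$. We call $\B$ \emph{ample} if $X$ is projective and $\O_{\P(\B)}(1)$ is ample. On a projective variety all these conditions hold after twisting $\E$ by a sufficiently negative line bundle.

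Write $\sing\phi$ for the set of points where $\cok\phi$ is neither invertible nor isomorphic to the ideal of a smooth germ of codimension two. It equals $\sing Y$ when $\cok\phi$ is the twisted ideal sheaf of a subscheme $Y$ of pure codimension two. For a scheme $S$, let $TS$ be the union of its Zariski tangent spaces. Thus $\dim TS$ is the maximum of $\dim W+\dim T_pS$, for $W\subset S$ irreducible and $p\in W$ general. We set $\dim\emptyset=-\infty$, and a set of negative dimension is empty.

\begin{thm}\label{main}
Assume Hypothesis \ref{setup}, and let $\sigma$ be the largest of
\begin{gather*}
d-6,\qquad d-1-2\alpha_i\quad(0<i<n),\\
\dim TZ+1-d,\qquad \dim TC-1-d,\qquad \dim(Z\cap C)-2,\qquad\dim D.
\end{gather*}
Then $\dim\sing\phi\le\sigma$ for general $\phi\in V$. If $\B$ is ample, $r\ge3$ and $\sigma\ge0$, then $\dim\sing\phi\ge\sigma$ for every $\phi\in V$.
\end{thm}

\begin{cor}\label{smooth}
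Assume Hypothesis \ref{setup}. If
\[
d\le5,\quad 2\alpha_i\ge d\ \ (0<i<n),\quad \dim TZ\le d-2,\quad\dim TC\le d,\quad D=\emptyset,
\]
then the general $\phi\in V$ is injective and its cokernel is the twisted ideal sheaf of a smooth subscheme of codimension two, possibly empty. If $\B$ is ample and $r\ge3$, each of these conditions is necessary for the existence of such a map.
\end{cor}

On a fourfold, the condition on $Z$ says that $Z$ has dimension at most one and is generically reduced along its curves. The base scheme may be much larger than in \cite{NR}. It may contain generically reduced surfaces and nonreduced curves, provided that only finitely many of its points have embedding dimension $4$, and it may meet $Z$. On a fivefold, $Z$ may contain nonreduced curves of generic embedding dimension two.

Theorem \ref{main} follows from a result with no hypothesis on $\F$ or on the shape of $\B$. For any subsheaf $\B\subset\sHom(\E,\F)$ we define, by linear algebra on first order data at $p$, a cone $\Sigma_p$ in the fibre $\B(p)$ (Definition \ref{cone}). Let $\kappa(p)$ be its codimension, with $\kappa(p)=\infty$ if it is empty, and set
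\[
\sigma(\B)=\max\{\dim W-\kappa(p):W\subset X\text{ irreducible},\ p\in W\text{ general}\}.
\]

\begin{thm}\label{general}
Let $X$ be a smooth variety, $\E$ a vector bundle of rank $r-1\ge1$, $\F$ any coherent sheaf of rank $r$, and $\B\subset\sHom(\E,\F)$ any coherent subsheaf, generated by $V$ as above.
\begin{enumerate}
\item[(a)] The general $\phi\in V$ satisfies $\dim\sing\phi\le\sigma(\B)$.
\item[(b)] If $\B$ is ample and $\sigma(\B)\ge0$, then every $\phi\in V$ satisfies $\dim\sing\phi\ge\sigma(\B)$.
\end{enumerate}
\end{thm}

Our dimension counts are in the style of \cite{K,C,NR}. Conditions on dimension plus embedding dimension go back to Altman and Kleiman \cite{AK} for hypersurfaces containing a subscheme; see also Diaz and Harbater \cite{DH}. Sheaves with smooth singular scheme were studied by B\u{a}nic\u{a} \cite{Ba}. Curves in $\P^3$ were treated by Hartshorne and Hirschowitz \cite{HH} and, with necessary conditions as well, by Martin-Deschamps and Perrin \cite{MDP}. Using jets to replace generic smoothness in positive characteristic is a known device, see Walter \cite{W}. Part (b) is analogous to the positivity theorem of Fulton and Lazarsfeld for cones in ample bundles \cite{FL}, but has a short direct proof.

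\subsection{Applications to linkage theory}
Let $\N$ be the kernel of the map $\bigoplus_{i=1}^5\O(-d_i)\to\O$ given by five forms on $\P^4$ without common zero, and let $\L$ be the corresponding even linkage class of surfaces. Nollet and Rao ask which members of $\L$ deform to integral or smooth surfaces \cite[Question 1.4]{NR}. They show that integral members are smoothable when the $d_i$ are all equal, and leave open for which degrees this remains true \cite[Example 4.8]{NR}.

\begin{thm}\label{four}
For general forms in characteristic zero, every integral surface in $\L$ is smoothable in $\L$ if and only if at least four of $d_1,\dots,d_5$ are equal.
\end{thm}

Theorem \ref{koszul} gives numerical criteria for integrality and smoothability. They are sufficient for all members of $\L$. They are also necessary when the resolution has two line bundle summands in degrees below all the relations. We do not obtain a complete classification of the remaining members.

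Section 2 contains the local analysis and the proof of Theorem \ref{general}. In Section 3 we estimate $\kappa$ for arbitrary filtrations and deduce Theorem \ref{main}. Section 4 treats the syzygy classes on $\P^4$.

\section{Coherent sheaves and stratification by singularities}

We first describe the singular points of a single map, and then apply the description to the universal map. In this section $X,\E,\F,\B$ are as in Theorem \ref{general}. Points are closed, and $\partial$ denotes the differential at a point $p$, computed in local frames.

The set $\sing\phi$ is closed. Suppose that $\F$ has local projective dimension at most one and $\dim\sing\phi\le d-2$. Then $\phi$ is injective, and $\cok\phi$ has projective dimension at most one and no torsion in codimension one, so it is torsion free. It is therefore the twisted ideal sheaf of a subscheme $Y$, empty or Cohen-Macaulay of pure codimension two, and $\sing\phi=\sing Y$.

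We say that $p$ has \emph{type 0} if $\F_p$ is free, \emph{type 1} if there is a resolution
\[
0\to\O_p\stackrel{u}{\to}\O_p^{r+1}\to\F_p\to0
\]
with the entries of $u$ in $\m_p$, and \emph{type 2} otherwise. At a point of type 1 let $U_p$ be the image of $\partial u:T_pX\to\F(p)$. The entries of $u$ define the singular scheme $Z$, so $\dim U_p=d-\dim T_pZ$. By \cite[Proposition 2.3]{NR}, $\F$ is CD2 exactly when each point has type 0, or has type 1 with $\dim U_p\ge2$.

\begin{lem}\label{local}
A point $p$ lies in $\sing\phi$ if and only if one of the following holds.
\begin{enumerate}
\item[(0)] It has type 0, and either $\dim\Ker\phi(p)\ge2$ or there are nonzero $e\in\E(p)$ and $\lambda\in\F(p)^*$ with
\begin{equation}\label{bad}
\phi(p)e=0,\qquad\lambda\phi(p)=0,\qquad\lambda(\partial\phi)e=0\in T_p^*X.
\end{equation}
\item[(1)] It has type 1, and either $\phi(p)$ is not injective or $\im\phi(p)+U_p\ne\F(p)$.
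\item[(2)] It has type 2.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\notin\sing\phi$, then $\phi_p$ is injective by rank. So $\F_p$ is an extension of $\O_p$, or of an ideal generated by two parameters, by a free module, and $p$ has type 0 or 1.

For these types, $\cok\phi$ is presented by a matrix $M$ with one more row than columns. In type 0 we take $M=\phi$, and in type 1 we take $M=[u,a]$ with $a$ a lift of $\phi$. We claim that $p\in\sing\phi$ if and only if condition (0) holds for $M$. Both statements are invariant under row and column operations over $\O_p$, and under deleting an identity block. We may therefore assume that $M(p)=0$. If $M$ has no columns, the cokernel is free. If it has two or more, the cokernel needs three generators. If $M=(f,g)^T$, the cokernel has Fitting ideal $(f,g)$, and it is the ideal of a smooth germ of codimension two exactly when $\partial f,\partial g$ are independent. This proves the claim.

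In type 1 we have $M(p)=[0,\phi(p)]$. If $\phi(p)$ is injective, the first basis vector spans $\Ker M(p)$, and (\ref{bad}) for $M$ says that $\lambda$ kills $\im\phi(p)$ and $U_p$.
\end{proof}

\begin{defn}\label{cone}
Let $\Sigma_p\subset\B(p)$ be the set of classes of germs $\phi\in\B_p$ which satisfy the condition of Lemma \ref{local}, where in (\ref{bad}) we also require
\begin{equation}\label{base}
\lambda\psi(p)e=0\quad\text{for all }\psi\in\B_p.
\end{equation}
\end{defn}

Membership depends only on the class of $\phi$. Indeed, adding $x\psi$ with $x\in\m_p$ and $\psi\in\B_p$ preserves $\phi(p)$, and changes $\lambda(\partial\phi)e$ by $(\lambda\psi(p)e)\,\partial x=0$.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Phi$ be the universal map on $V\times X$ and let $\Sigma=\sing\Phi$. Pulling back $\F$ preserves the types and the spaces $U_p$. At a point of type 0, the derivative of $\Phi$ in the direction $\psi\in V$ is $\psi(p)$. Since $V$ generates $\B$, Lemma \ref{local} shows that $(\phi,p)\in\Sigma$ if and only if the class of $\phi$ lies in $\Sigma_p$. Hence $\Sigma_p$ is closed, $\kappa$ is constructible, and
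\[
\dim\Sigma=\dim V+\sigma(\B).
\]
Moreover, the fibre of $\Sigma$ over $\phi$ is contained in $\sing\phi$. Put $V_p=\Ker(V\to\B(p))$.

(a) It suffices to show that $R=\{(\phi,p)\notin\Sigma:p\in\sing\phi\}$ does not dominate $V$. Outside $\Sigma$, the sheaf $\cok\Phi$ is invertible except along a smooth subscheme $\Y$ of codimension two. Near $\Y$ it is presented by the column of two local equations of $\Y$. Thus $R$ is the locus where $\Y\to V$ is not smooth, and in characteristic zero generic smoothness finishes the proof.

Now assume that $V\to\B_p/\m_p^2\B_p$ is onto for all $p$. The set $R$ lies over points of type 0. The fibre of $\Y$ over such a point $p$ is a union of cosets of $V_p$. On one coset, the kernel $\langle e\rangle$ of $\phi(p)$ and the projective line of $\lambda$ with $\lambda\phi(p)=0$ are constant. If $\lambda$ satisfies (\ref{base}), then $\lambda(\partial\phi)e\ne0$ on the coset, because the coset misses $\Sigma$. Otherwise the map $V_p\to T_p^*X$, $\psi\mapsto\lambda(\partial\psi)e$, is onto, so $\lambda(\partial\phi)e=0$ imposes $d$ conditions. Therefore $R$ has codimension at least $d-1$ in every coset, and $\dim R\le\dim\Y-(d-1)=\dim V-1$.

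(b) Let $\Sigma'$ be a component of $\Sigma$ of dimension $\dim V+\sigma(\B)$. Let $S\subset V$ be its image, which is closed, and let $W\subset X$ be the closure of its other projection. Over a dense open set $W^\circ\subset W$ the spaces $V_p$ form a vector bundle. The set of pairs $(\phi+\psi,p)$ with $(\phi,p)\in\Sigma'$, $p\in W^\circ$ and $\psi\in V_p$ is irreducible, lies in $\Sigma$, and contains a dense subset of $\Sigma'$. Hence it lies in $\Sigma'$.

Suppose that $S\ne V$, and take a general, hence smooth, point $\phi\in S$. Since $\dim\Sigma'>\dim S$, there are infinitely many $p\in W^\circ$ with $(\phi,p)\in\Sigma'$. For each of them $\phi+V_p\subset S$, so $V_p\subset T_\phi S\ne V$. A nonzero linear form on $V$ vanishing on $T_\phi S$ therefore factors through $\B(p)$ for infinitely many $p$. This gives an infinite fibre of $\P(\B)\to\P(V)$, contradicting ampleness. Thus $S=V$, and every fibre of $\Sigma'\to V$ has dimension at least $\sigma(\B)$.
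\end{proof}

\section{Filtrations with singularities and base points}

We estimate $\kappa$ for a filtration of $\F$ by arbitrary subsheaves, and then show that the estimate computes $\sigma(\B)$ under Hypothesis \ref{setup}. The general form is needed in Section 4.

Let $0=\E_0\subsetneq\dots\subsetneq\E_n=\E$ be subbundles of ranks $r_i$. Let $\F'_1\subset\dots\subset\F'_n\subset\F$ be any coherent subsheaves, and set
\[
\B=\{\phi:\phi(\E_i)\subset\F'_i\text{ for all }i\}.
\]
Fix $p\in X$. Let $A_i$ be the image of $\F'_i(p)\to\F(p)$, with $A_0=0$, and put $\beta_i=\dim A_i-r_i$. If $p$ has type 0 and $\lambda\in A_k^\perp$, put
\[
c_k(\lambda)=\dim\{\lambda(\partial s):s\in\F'_{k,p},\ s(p)=0\text{ in }\F(p)\}.
\]
For $1\le k\le i$, let $\epsilon_{ki}$ be the minimum over $c\ge0$ of $c$ plus the codimension of $\{\lambda:c_k(\lambda)\le c\}$ in the projective space of lines in $A_i^\perp$. The empty set has infinite codimension, so $\epsilon_{ki}=\infty$ if $A_i^\perp=0$.

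\begin{prop}\label{count}
\begin{enumerate}
\item[(a)] If $p$ has type 0, then $\kappa(p)$ is at least the minimum of
\[
2\beta_k+4,\qquad\beta_k+\beta_l+3\ \ (k<l),\qquad\beta_k+\beta_i+1+\epsilon_{ki}\ \ (k\le i),
\]
where the indices run from $1$ to $n$.
\item[(b)] If $p$ has type 1, then $\kappa(p)$ is at least the minimum of the numbers $\beta_k+1$ for $1\le k\le n$, and $\dim(A_i+U_p)-r_i-1$ for those $0\le i\le n$ with $A_i+U_p\ne\F(p)$.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{level} of a nonzero $e\in\E(p)$ is the least $k$ with $e\in\E_k(p)$. The level of $\lambda\in\F(p)^*$ is the largest $i$ with $\lambda(A_i)=0$. In a frame of $\E$ adapted to the filtration, the columns of $\phi\in\B_p$ are independent, and a column of level $k$ is an arbitrary element of $\F'_{k,p}$. Any nonzero $e$ can be made part of such a frame. Hence:
\begin{itemize}
\item For $e$ of level $k$, the equation $\phi(p)e=0$ imposes $\dim A_k$ conditions on one column. Up to scalars, $e$ moves in dimension $r_k-1$.
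\item For $\lambda$ of level $i$, the equation $\lambda\phi(p)=0$ imposes one condition on each of the $r-1-r_i$ columns of level greater than $i$.
\end{itemize}
In type 1, the $\lambda$ of level $i$ which kill $U_p$ move in dimension at most $r-\dim(A_i+U_p)$. Subtracting parameters from conditions proves (b).

For (a), a plane in $\E(p)$ has an adapted basis of levels $k\le l$. It imposes $\dim A_k+\dim A_l$ conditions to lie in $\Ker\phi(p)$. Such planes move in dimension $r_k+r_l-3$ if $k<l$, and $2r_k-4$ if $k=l$. This gives the first two terms.

Finally let $e,\lambda$ have levels $k,i$. Condition (\ref{base}) means that $k\le i$. The last equation of (\ref{bad}) imposes $c=c_k(\lambda)$ further conditions on the column $e$. So (\ref{bad}) imposes $\dim A_k+c+r-1-r_i$ conditions in all. The pairs $(e,\lambda)$ with this value of $c$ move in dimension at most
\[
(r_k-1)+(r-1-\dim A_i)-(\epsilon_{ki}-c).
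\]
The difference is $\beta_k+\beta_i+1+\epsilon_{ki}$.
\end{proof}

\subsection{The filtered Bertini theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general}, it suffices to prove that $\sigma(\B)\le\sigma$, with equality if $r\ge3$. Put $\F'_i=\Ker(\F_i\to\Q)$ and $\alpha=\min_{0<i<n}\alpha_i$, with $\alpha=\infty$ if $n=1$. Since $\alpha\ge1$, we have
\begin{equation}\label{easy}
d-3-\alpha\le\max\{d-6,\,d-1-2\alpha\}\le\sigma.
\end{equation}
For $p\in C$, let $\lambda_0$ be the functional $\F(p)\to\Q(p)$ and $H$ its kernel. Let $\tau$ be the least index for which $\F_\tau\to\Q$ is onto. Then $A_i=\F_i(p)\cap H$ if $p\in C$ and $i\ge\tau$, and $A_i=\F_i(p)$ otherwise. Near a point of $Z$, the scheme $\P(\F)$ is the hypersurface $\lambda u=0$ in $X\times\P^r$. So $p\in Z\cap C$ lies in $D$ exactly when $U_p\subset H$.

\emph{Upper bound.} Let $W$ be irreducible of dimension $w$ and let $p\in W$ be general. We show that $w-\kappa(p)\le\sigma$. This is clear if $p\in D$, which leaves three cases.

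\emph{Case 1: $p\notin Z\cup C$.} Here $\beta_i=\alpha_i$, $\beta_n=1$ and $\epsilon_{kn}=\infty$. Proposition \ref{count} (a) gives
\[
\kappa(p)\ge\min\{6,\alpha+4,2\alpha+1\}=\min\{6,2\alpha+1\},
\]
as required.

\emph{Case 2: $p\in C-Z$.} Put $c=d-\dim T_pC\le d-w$. We have $\beta_k=\alpha_k$ for $k<\tau$ and $\beta_k=\alpha_k-1$ for $k\ge\tau$. In particular all $\beta_k\ge0$, and the first two terms of Proposition \ref{count} (a) are at least $\min\{4,\alpha+2\}$.

If $k<\tau$, the third term is at least $\alpha+1$. Let $k\ge\tau$. Since $\I_C\F_k\subset\F'_k$, we have $c_k(\lambda)\ge c$ unless $\lambda$ kills $\F_k(p)$. The $\lambda\in A_i^\perp$ which do so form the hyperplane $\F_i(p)^\perp$, and this is zero if $i=n$. Thus $\epsilon_{kn}\ge c$, and $\epsilon_{ki}\ge\min\{c,1\}$ for $i<n$. So the third term is at least $c+1$ if $i=n$ or $c=0$, and at least $\alpha+1$ otherwise. Altogether
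\[
\kappa(p)\ge\min\{c+1,\alpha+1,4\}.
\]
Now $w-(c+1)\le\dim TC-1-d$. If $w=d-1$, then $c\le1$ and the minimum is $c+1$. If $w\le d-2$, then $w-4\le d-6$, and $w-(\alpha+1)\le\sigma$ by (\ref{easy}).

\emph{Case 3: $p\in Z-D$.} Put $c=\dim U_p$, so that $2\le c\le d-w$. We apply Proposition \ref{count} (b). For $k<n$ we have $\beta_k+1\ge\alpha_k$. The number $\beta_n+1$ is $2$ if $p\in C$ and $3$ otherwise. The index $i=0$ contributes $c-1$, and $i=n$ does not occur because $p\notin D$.

For $0<i<n$, write $\F_p$ as the direct sum of $\F_{i,p}$ and a complement. A minimal presentation of $\F_p$ is the sum of those of the summands, so one summand is free and $u$ is the relation of the other. If $\F_{i,p}$ is free, then $U_p\cap\F_i(p)=0$ and $\dim A_i\ge\rk\F_i-1$. If it is not free, then $A_i+U_p=\F_i(p)$, again because $p\notin D$. In both cases $\dim(A_i+U_p)\ge\rk\F_i+1$, so $i$ contributes at least $\alpha_i$. Thus
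\[
\kappa(p)\ge\min\{c-1,\alpha,\beta_n+1\}.
\]
Now $w-(c-1)\le\dim TZ+1-d$. If $w=d-2$, then $c=2$ and the minimum is $c-1$. If $w\le d-3$, then $w-\alpha\le\sigma$ by (\ref{easy}), and $w-(\beta_n+1)$ is at most $d-6$ or $\dim(Z\cap C)-2$.

\emph{Lower bound.} Let $r\ge3$. We exhibit determinantal loci inside $\Sigma_p$. Each contains $0\in\B(p)$, so its codimension is at most the expected one.

Let $p\notin Z\cup C$. The condition $\dim\Ker\phi(p)\ge2$ gives $\kappa(p)\le6$. For $0<i<n$, consider the locus where $\E_i(p)\to\F_i(p)$ is not injective and $(\E/\E_i)(p)\to(\F/\F_i)(p)$ is not surjective. It has codimension at most $(\alpha_i+1)+\alpha_i$. On it there are nonzero $e\in\E_i(p)$ and $\lambda\in\F_i(p)^\perp$ with $\phi(p)e=0$ and $\lambda\phi(p)=0$. These satisfy (\ref{bad}) and (\ref{base}), because $\F_i$ is a subbundle near $p$. Hence $\kappa(p)\le2\alpha_i+1$.

Let $p\in Z$ and $c=\dim U_p$. If $c\le r$, the map $\E(p)\to\F(p)/U_p$ fails to be onto in codimension at most $c-1$. If $c=r+1$, the map $\phi(p)$ fails to be injective in codimension at most $3\le c-1$. In both cases $\kappa(p)\le d-\dim T_pZ-1$.

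If $p\in Z\cap C$, then $\phi(p)$ maps $\E(p)$ to the $r$-dimensional space $H$, so $\kappa(p)\le2$. If $p\in D$, then $\im\phi(p)+U_p\subset H$, so $\kappa(p)=0$.

Finally let $p\in C$ and $c=d-\dim T_pC$. We claim that $\kappa(p)\le c+1$. Lift $\F_p\to\Q_p\cong\O_{C,p}$ to a functional $\tilde\lambda$ on a minimal free cover of $\F_p$. If $p\notin Z$, the entries of $\tilde\lambda\phi$ lie in $\I_C$. So $(\phi(p),\partial(\tilde\lambda\phi))$ maps $\E(p)$ to the sum of $H$ and the conormal space $(T_pC)^\perp$, which has dimension $r-1+c$. This map has a kernel vector $e$ in codimension at most $c+1$, and then $(e,\lambda_0)$ satisfies (\ref{bad}) and (\ref{base}). If $p\in Z-D$, then $\tilde\lambda u\in\I_C$ has nonzero differential, so $c\ge1$ and $\kappa(p)\le2\le c+1$. If $p\in D$, there is nothing to prove.

These estimates show that $\sigma(\B)$ is at least each of the numbers defining $\sigma$.
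\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
The five conditions say that every term in $\sigma$ other than $\dim(Z\cap C)-2$ is negative. They imply $2\dim Z\le\dim TZ\le3$, so that term is negative too.
\end{proof}

\begin{rmk}
Repeated terms can be deleted from the filtrations without changing $\B$, so \cite[Theorem 1.2]{NR} follows from the case $C=\emptyset$, $d=3,4$. In \cite[Theorems 1.3 and 3.6]{NR}, $\F$ is the sum of line bundles and a sheaf $\G$ whose chosen sections generate the kernel of $\G\to\Q$. Each term of their canonical filtration either contains $\G$ or is a sum of the line bundles. Our $\B$ is then a sum of nonnegative twists of $\O$ and of this kernel, so it is globally generated. Their hypotheses give $\dim TZ\le d-2$, $\dim TC\le d$ and $D=\emptyset$.
\end{rmk}

\begin{ex}
Let $\B$ be ample and $r=3$, and let $x,y,z,w$ be part of a system of local coordinates. On a fourfold, a presentation $u=(x,y,z^2,0)^T$ along a curve prevents every map from having a smooth degeneracy locus. So nonreduced curves cannot be admitted in \cite[Theorem 1.2]{NR}. On a fivefold, the double curve given by $u=(x,y,z,w^2)^T$ is no obstruction, while the smooth surface given by $u=(x,y,z,0)^T$ is one.

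The extra hypotheses in the converse are needed. In characteristic zero and any dimension, a general constant map $\O^{r-1}\to\O^r$ is nonsingular, and so is a general section of a globally generated bundle of rank two. Theorem \ref{general} still gives the exact dimension for $r=2$.
\end{ex}

\section{Applications to linkage theory}

We apply Proposition \ref{count} to syzygy bundles on $\P^4$, whose natural filtrations are not locally split. The characteristic is zero in this section.

Let $f_1,\dots,f_5$ be general forms of positive degrees $d_1\le\dots\le d_5$. We use only that $X_m=V(f_1,\dots,f_{m-1})$ is smooth of dimension $5-m$ for $1\le m\le5$, and that $X_6=\emptyset$. Let $\N$ be their syzygy bundle and $\L$ its even linkage class. The members of $\L$ are the surfaces with a resolution
\begin{equation}\label{res}
0\to\E=\bigoplus\O(-a_l)\stackrel{\phi}{\to}\F=\N\oplus\bigoplus\O(-b_l)\to\I_Y(t)\to0.
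\end{equation}
Members with the same cohomology form an irreducible family, and have the same $\E$ and $\F$ up to common line bundle summands; see \cite{R} and \cite[\S4]{NR}. As in \cite{NR}, $Y$ is \emph{smoothable in $\L$} if this family contains a smooth surface.

Smoothness and integrality are open conditions, and common summands cancel for a general map. We may therefore study the general $\phi$ and assume that no $a_l$ equals any $b_{l'}$. Order both sequences increasingly, and put $b_2=\infty$ if there are fewer than two $b_l$. Define $d_{xy}=d_x+d_y$ and
\[
\delta(k)=\#\{l:a_l\le k\}-\#\{l:b_l\le k\},\qquad g_k(m)=\#\{y\ne m:d_{my}\le k\}.
\]
From now on $k$ and $i$ range over the integers $a_l$. Call $(k,i,m,j)$ \emph{admissible} if $1\le m<j\le5$ and $k\le i<d_{mj}$, and put
\[
\nu(k,i,m,j)=\delta(k)+\delta(i)+6-m-j-g_k(m)-g_k(j).
\]
Consider two conditions.
\begin{enumerate}
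\item[(I)] $\delta(k)\le m+j-5$ whenever $m<j\le5$ and $k<d_{mj}$, and $\delta(k)\le2$ whenever some $b_l>k$.
\item[(S)] $\nu<0$ for every admissible quadruple.
\end{enumerate}
Since $\rk\F=\rk\E+1$, we have
\begin{equation}\label{top}
\delta(k)=3+\#\{l:b_l>k\}-\#\{l:a_l>k\},
\end{equation}
so the second clause of (I) implies $\delta(k)\le3$ for all $k$.

\begin{thm}\label{koszul}
Let $\phi:\E\to\F$ be general.
\begin{enumerate}
\item[(a)] If (I) holds, then $\phi$ defines a normal integral surface. If (S) also holds, the surface is smooth.
\item[(b)] If $\phi$ defines an integral surface, then (I) holds, except possibly when $a_1=d_{12}<d_{13}$ and exactly one $b_l$ is less than $a_1$.
\item[(c)] If (I) holds and the surface is smooth, then $\nu<0$ for every admissible quadruple with $k>b_2$.
\end{enumerate}
In particular, when $b_2<a_1$, integrality is equivalent to (I), and smoothness to (I) and (S).
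\end{thm}

We begin with the numerical consequences of (I). Put $\beta_k(m)=g_k(m)-\delta(k)$.

\begin{lem}\label{numbers}
Assume (I).
\begin{enumerate}
\item[(a)] $\beta_k(m)\ge1,1,0,0,-1$ for $m=1,2,3,4,5$ respectively, and $\beta_k(1)\ge2$ if $\delta(k)\le2$.
\item[(b)] Every admissible quadruple has $\nu\le0$. If $\nu=0$ and $z=m+j-5-\delta(i)$, then either $z=0$ and $m\le3<j$, or $z=1$ and $(m,j)=(4,5)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=g_k(m)$. If $g<4$, the least $y\ne m$ with $d_{my}>k$ is $g+1$ when $g\le m-2$, and $g+2$ otherwise. By (I),
\begin{equation}\label{beta}
\beta_k(m)\ge3-m,\quad\text{and}\quad\beta_k(m)\ge4-m\ \text{ if }g\le m-2.
\end{equation}
Together with $\delta(k)\le3$, which handles $g=4$ and the case $(m,g)=(4,3)$, this proves (a).

For (b), we have $\nu=1-z-\beta_k(m)-g_k(j)$, where $z\ge0$ by (I), and (\ref{beta}) applies. If $m=1$, then $\beta_k(1)\ge2$ and $\nu<0$. If $m=2$, then $\beta_k(2)\ge1$, so $\nu\le0$, and equality forces $z=g_k(j)=0$. Equality is impossible for $j=3$. In that case $d_{13}>k$ gives $\delta(k)\le-1$, and $\delta(k)\le-2$ if $g=0$, so $\beta_k(2)\ge2$.

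If $m=3$, then $\beta_k(3)+g_k(j)\ge1$. Indeed, $\beta_k(3)=0$ forces $\delta(k)=g\ge2$ by (\ref{beta}), and then $d_{1j}\le k$ by (I). If $m=4$, then $z=4-\delta(i)\ge1$ and $\beta_k(4)\ge0$.
\end{proof}

Let $w_1,\dots,w_5$ be the basis of $\bigoplus\O(-d_x)$. The module $H^0_*(\N)$ is generated by the Koszul relations $s_{xy}=f_xw_y-f_yw_x$, of degree $d_{xy}$. They satisfy
\begin{equation}\label{syz}
f_ms_{xy}=f_xs_{my}-f_ys_{mx}.
\end{equation}
We view $\phi$ as a matrix with a row for each $w_x$ and each $b_l$. All its nonzero entries have positive degree. Let $\E_k$ be the sum of the $\O(-a_l)$ with $a_l\le k$. Let $\F'_k$ be generated by the $s_{xy}$ with $d_{xy}\le k$ and the $\O(-b_l)$ with $b_l\le k$. The corresponding sheaf $\B$ is generated by $V=\operatorname{Hom}(\E,\F)$.

At a point $p\in X_m-X_{m+1}$, the $s_{my}$ with $y\ne m$ form a basis of $\N(p)$. By (\ref{syz}), those of degree at most $k$ span the $\N$-component of $A_k$. So the number $\beta_k$ of Section 3 equals $\beta_k(m)$ at $p$.

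\begin{proof}[Proof of Theorem \ref{koszul} (a)]
Let $p\in X_m-X_{m+1}$. By Lemma \ref{numbers} (a), the first two terms in Proposition \ref{count} (a) exceed $5-m=\dim X_m$.

For the third term, stratify the nonzero $\lambda\in A_i^\perp$ by the least $j\ne m$ with $\lambda(s_{mj})\ne0$, taking $j=6$ if there is none. A nonempty stratum has codimension at least $j-2-g_i(m)$.

Suppose that $j\le5$, so that $i<d_{mj}$. We claim that $c_k(\lambda)\ge g_k(j)$. Every $x\ne j$ with $d_{xj}\le k$ has $x<m$. If $j>m$, then (\ref{syz}) shows that $f_xs_{mj}$ lies in $\F'_k$. It vanishes at $p$ and contributes $\lambda(s_{mj})\partial f_x$. If $j<m$, then $f_ms_{xj}$ vanishes at $p$ and contributes $\lambda(s_{mj})\partial f_x-\lambda(s_{mx})\partial f_j$. In both cases these covectors are independent as $x$ varies, since $\partial f_1,\dots,\partial f_{m-1}$ are independent. This proves the claim.

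It follows that $5-m$ minus the contribution of the stratum to the third term is at most
\[
5-m-\bigl(\beta_k(m)+\beta_i(m)+1+j-2-g_i(m)+g_k(j)\bigr)=\nu(k,i,m,j),
\]
an expression symmetric in $m$ and $j$. If $j=6$, then some $b_l>i$, so $\delta(k),\delta(i)\le2$. The same computation with $c_k(\lambda)\ge0$ gives $\delta(i)-m-\beta_k(m)$, which is negative by Lemma \ref{numbers} (a).

Thus $\sigma(\B)\le0$ by Lemma \ref{numbers} (b), and $\sigma(\B)<0$ if (S) holds. By Theorem \ref{general}, $\phi$ defines a Cohen-Macaulay surface with finitely many singular points, and with none under (S). It is nonempty because $H^1_*(\N)\ne0$. It is normal by Serre's criterion, and it is integral because any two surfaces in $\P^4$ meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul} (b)]
Let $Y$ be integral, and let $\Delta_k\subset Y$ be the locus where $\E_k(p)\to\F(p)$ is not injective. By the Lefschetz theorem for Picard groups, a surface in the smooth hypersurface $X_2$ is a complete intersection. Since $H^1_*(\I_Y)\ne0$, we have $Y\not\subset X_2$, and so
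\begin{equation}\label{fact1}
\dim(\Delta_k\cap X_2)\le1.
\end{equation}
We also claim that
\begin{equation}\label{fact2}
\dim\Delta_k\le1\quad\text{if some }a_l>k.
\end{equation}
Otherwise $\Delta_k=Y$. Dualizing (\ref{res}) gives
\[
0\to\O(-t)\to\F^\vee\to\E^\vee\to\omega_Y(5-t)\to0.
\]
At the generic point of $Y$, the last term is dual to the kernel of $\phi$, which is a line contained in $\E_k$. So the map $\O(a_l)\to\omega_Y(5-t)$ vanishes generically, and it is zero because $\omega_Y$ is torsion free on $Y$. Since $H^1_*(\O)=0$, the inclusion $\O(a_l)\to\E^\vee$ lifts to $\F^\vee$. For the same reason, the resulting map $\F\to\O(-a_l)$ extends to the sum of line bundles indexing the rows of $\phi$. This expresses $1$ as a polynomial combination of entries of $\phi$, which is impossible.

Now suppose that (I) fails. Then $\delta(k)\ge m+j-4$ for some $k$ and $m<j$, where the second clause of (I) is counted as $(m,j)=(1,6)$. Put $\mathcal P=\bigoplus_{b_l\le k}\O(-b_l)$.

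\emph{Suppose $m=1$.} Then $\phi$ maps $\E_k$ into $\M=\N_j\oplus\mathcal P$, where $\N_j$ is the syzygy sheaf of $f_1,\dots,f_{j-1}$. It is reflexive of rank $j-2$, so $\rk\M\le\rk\E_k+1$. If the ranks are equal, $\E_k\to\M$ is an isomorphism in codimension one, hence an isomorphism.

Otherwise $\delta(k)=j-3$, and (\ref{top}) shows that some $a_l>k$. By (\ref{fact2}), $\M/\E_k$ is locally free in codimension two. A quotient of a reflexive sheaf by a locally free subsheaf with this property is reflexive \cite[Lemma 2.5]{NR}, so $\M/\E_k$ is a line bundle.

In both cases $\M$ is a sum of line bundles with $\E_k$ as a summand. The sheaves $\N_4,\N_5$ are not locally free and $\N_6=\N$ is not split, so $j\le3$. Since $\E_k$ and $\mathcal P$ have no common summand, we get $j=3$, $\E_k=\N_3=\O(-d_{12})$ and $\rk\mathcal P\le1$. If $\mathcal P=0$, then $X_3\subset\Delta_k$, contradicting (\ref{fact1}). So we are in the stated exceptional case.

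\emph{Suppose $m=2$.} On $X_2$ we have $s_{1y}=-f_yw_1$. So $\phi$ maps $\E_k|_{X_2}$ into the sum of $\O_{X_2}(-d_1)$, $\mathcal P|_{X_2}$, and the syzygy sheaf of $f_2,\dots,f_{j-1}$ on $X_2$. This sum is reflexive of rank $j-2+\rk\mathcal P\le\rk\E_k$. By (\ref{fact1}) the map is an isomorphism. The first row of $\phi$ is then a split surjection onto $\O_{X_2}(-d_1)$, which is impossible because its nonzero entries have positive degree.

\emph{Suppose $m\ge3$.} The case $(1,6)$ has been excluded, so $\delta(k)\le3$. Hence $(m,j)=(3,4)$ and $\delta(k)=3$. Then $\beta_k(3)<0$, so $X_3\subset\Delta_k$, contradicting (\ref{fact1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul} (c)]
Let $(k,i,m,j)$ be admissible with $k>b_2$ and $\nu\ge0$. By Lemma \ref{numbers} (b), we have $\nu=0$, $z\in\{0,1\}$, $\delta(i)\le j-2$ and $2-z>5-j$. Fix all rows of $\phi$ except those of $b_1,\dots,b_{2-z}$. We show that a general choice of these $2-z$ free rows gives a singular map. The singular maps then form a dense closed subset of $V$, so all maps are singular.

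Let $q=\#\{l:b_l>i\}$. Consider the submatrix with rows $w_j,\dots,w_5$ and $b_l>i$, and with the columns of degree greater than $i$. By (\ref{top}) it has size $(6-j+q)\times(3-\delta(i)+q)$. The locus in $X_m$ where its rows are dependent contains $X_j\ne\emptyset$, because $(f_1,\dots,f_5)$ is a relation among the rows $w_x$. The expected codimension of this locus is $j-2-\delta(i)$. So it has a component $T$ with
\[
\dim T\ge5-m-(j-2-\delta(i))=2-z>\dim X_j.
\]
On a dense open set $T^\circ\subset T-X_j$, choose a nowhere zero relation $\lambda$ among these rows. It is nonzero as a functional on $\F(p)$, since $p\notin X_j$ prevents it from being a multiple of $(f_1(p),\dots,f_5(p))$.

In the columns of degree at most $i$, the rows with $b_l>i$ vanish, and the rows $w_j,\dots,w_5$ have entries in the ideal $(f_1,\dots,f_{g_i(j)})$. As $g_i(j)<m$, we get $\lambda\phi(p)=0$. For $e\in\E_k(p)$, the same observation at level $k$ puts $\lambda(\partial\phi)e$ in the span of $\partial f_1,\dots,\partial f_{g_k(j)}$. The $\N$-component of $\phi(p)e$ lies in a space of dimension at most $g_k(m)$. Since $\nu=0$, the equations (\ref{bad}) therefore amount to at most
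\[
g_k(m)+g_k(j)+\#\{l:b_l\le k\}=\rk\E_k+1-z
\]
linear conditions on $e$. Without the $2-z$ free rows they have a nowhere zero solution $e=(e_l)$ on $T^\circ$, after shrinking $T^\circ$. None of $T^\circ,\lambda,e$ depends on the free rows.

A free row of degree $b$ imposes the equation $\sum_{a_l>b}h_le_l=0$, where $h_l$ is an arbitrary form of degree $a_l-b>0$. After shrinking $T^\circ$ again, either this equation is vacuous, or some $e_l$ in it is nowhere zero and the equations form a very ample linear system on $T^\circ$. Since $\dim T^\circ\ge2-z$, general free rows have a common zero $p\in T^\circ$. By Lemma \ref{local}, $p\in\sing\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose that $d_1=d_4$ or $d_2=d_5$. Then $d_2=d_3$, so an integral member satisfies (I) by Theorem \ref{koszul} (b). For an admissible quadruple, the set of pairs $\{x,y\}$ with $d_{xy}\le k$ is empty, or consists of all pairs in $\{1,2,3,4\}$, or consists of all pairs containing $1$. In these three cases $g_k(m)+g_k(j)$ equals $0,3,2$, and (I) gives $\delta(k)\le-2,1,0$ respectively. Since $\delta(i)\le m+j-5$, we get $\nu\le-1$. Thus (S) holds and the surface is smoothable.

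Otherwise take $\F=\N\oplus\O^2$ and $\E=\bigoplus_{l=1}^5\O(-a_l)$, where $a_l$ is the largest $d_{mj}$ with $m+j\le l+2$. Explicitly, the $a_l$ are
\[
d_{12},\quad d_{13},\quad\max\{d_{14},d_{23}\},\quad\max\{d_{15},d_{24}\},\quad\max\{d_{25},d_{34}\}.
\]
If $k<d_{mj}$, at most $m+j-3$ of the $a_l$ are $\le k$. So (I) holds, and the general map defines a normal integral surface. We have $b_2=0<a_1$ and $\delta(a_l)\ge l-2$. The following cases cover all remaining degrees, and in each the quadruple shown is admissible with $\nu\ge0$.
\[
\begin{array}{l|c|c}
\text{degrees}&(k,i,m,j)&g_k(m)+g_k(j)\\ \hline
d_3<d_4&(a_2,a_5,4,5)&0\\
d_2<d_3,\ d_4<d_5&(a_1,a_5,3,5)&0\\
d_2<d_3,\ d_4=d_5&(a_1,a_4,3,4)&0\\
d_1<d_2=d_3=d_4<d_5&(a_2,a_4,2,5)&1
\end{array}
\]
By Theorem \ref{koszul} (c), the surface is not smoothable in $\L$.
\end{proof}

\end{document}
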